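\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\step}[1]{\bigskip\noindent{\bf Step #1.}\par\medskip}
\newtheorem*{theo}{Theorem}

\title[Integrals of the forced Toda chain]{On the integrals of the compressed and of the stretched open Toda chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the open Toda chain of $N\ge3$ particles, with equal and opposite constant forces at its ends, is integrable. If the forces compress the chain, then every sufficiently high energy surface carries a horseshoe, and every real-analytic integral is a function of the energy and the total momentum. If they stretch it, then the wave operator is a real-analytic canonical diffeomorphism onto an explicit domain, and the chain is analytically integrable. In neither case is there a further integral which is meromorphic on the complex phase space. The compressed chain does have $N$ commuting $C^\infty$ integrals which are independent on a dense open set.
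\end{abstract}

\maketitle

The chain of particles with exponential interaction was introduced by M.~Toda \cite{To} in 1967. Its integrals were found in 1974 by M.~H\'enon \cite{He}, H.~Flaschka \cite{Fl} and S.~Manakov \cite{Ma}, and J.~Moser \cite{Mo75} then solved the finite open chain. Toda's potential also contains a linear term. This term has no effect on a periodic chain, but on an open chain it leaves a constant force at each end, and one obtains the Hamiltonian
\begin{equation}\label{Hc}
H_c(q,p)=\frac12\sum_{n=1}^N p_n^2+\sum_{n=1}^{N-1}e^{q_n-q_{n+1}}+c\,(q_1-q_N).
\end{equation}
The chain is stretched if $c>0$ and compressed if $c<0$. We write $U_t$ for the flow. The total momentum $P=\sum p_n$ is conserved, so the system is integrable for $N=2$. From now on $N\ge3$.

The system \eqref{Hc} was studied by P.~Deift, L.-C.~Li, H.~Spohn, C.~Tomei and T.~Trogdon \cite{DLSTT}. Let $U^\#_t$ be the flow of $H^\#_c=\frac12\sum p_n^2+c(q_1-q_N)$, and let
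\[
\mathcal X=\{(\alpha,\beta)\in\RR^{2N}:\ \beta_2<\beta_3<\dots<\beta_{N-1}\}.
\]
They proved that $U_t$ is globally defined, and that if $c>0$, then for each $(q,p)$ there is a point $W^\#(q,p)\in\mathcal X$ such that
\begin{equation}\label{scat}
U_t(q,p)-U^\#_t\big(W^\#(q,p)\big)\to0\quad\text{exponentially as }t\to+\infty .
\end{equation}
From this they obtained their main result: the stretched chain is completely integrable, with action-angle variables of class $C^1$. They left the case $c<0$ open. Their computations in that case showed long stretches of nearly periodic motion, which suggested integrability or near integrability.

More recently, A.~Patra and S.~Flach \cite{PF} computed positive Lyapunov exponents for the compressed chain. On this basis, and because the usual Lax construction fails, they regard it as non-integrable. We know of no earlier proof, for any $N\ge3$, that further analytic integrals do not exist.

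In this paper we settle the question for all $N$ and $c$. Put $Q=\frac1N\sum q_n$, and let $h$ be the restriction of $H_c$ to $\mathcal M=\{Q=P=0\}$. Then $\RR^{2N}=\RR^2_{Q,P}\times\mathcal M$ symplectically, and $H_c=P^2/2N+h$. For $c<0$ the function $h$ is strictly convex and proper, so that $\Sigma_E=\{h=E\}\subset\mathcal M$ is a sphere of dimension $2N-3$ for each $E>\min h$.

\begin{theo}
Let $N\ge3$.
\begin{enumerate}
\item[(i)] Let $c<0$. For all sufficiently large $E$, the surface $\Sigma_E$ contains a compact invariant hyperbolic set $\Lambda_E$ of positive topological entropy. Every invariant real-analytic function on $\Sigma_E$ is constant. The differential of any $C^1$ integral of $H_c$ lies in the span of $dH_c$ and $dP$ at each point of $\Lambda_E$.
\item[(ii)] If $c<0$, every real-analytic integral on $\RR^{2N}$ is a function of $H_c$ and $P$.
\item[(iii)] If $c\ne0$, every integral $F$ which is meromorphic on $\CC^{2N}$ satisfies $dF\wedge dH_c\wedge dP=0$.
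\item[(iv)] If $c>0$, then $W^\#$ is a real-analytic symplectic diffeomorphism of $\RR^{2N}$ onto $\mathcal X$. There are $N$ commuting real-analytic integrals, including $H_c$ and $P$, which are independent at every point. There is also a family of $2N-1$ real-analytic integrals which are independent at every point.
\item[(v)] If $c<0$, there are $N$ commuting $C^\infty$ integrals, including $H_c$, which are independent on a dense open set.
\end{enumerate}
\end{theo}

Together with the classical case $c=0$, this says that \emph{for $N\ge3$ the chain is Liouville integrable with real-analytic integrals if and only if $c\ge0$}. By (i), the global action-angle variables of \cite{DLSTT} have no counterpart for $c<0$, even in the class $C^1$. By (iii), no Lax matrix with entries rational in Flaschka's variables can yield a new integral when $c\neq0$. Part (v), which has a soft proof, shows that analyticity in (ii) cannot be relaxed to smoothness.

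The main work is in (i). With two degrees of freedom, any horseshoe rules out an additional analytic integral, as Moser showed \cite{Mo73}. In higher dimensions this is false: the product of a horseshoe with the map $(x,y)\mapsto(2x,y/2)$ preserves $xy$. The extensions discussed by J.~Cresson \cite{Cr} assume non-resonance of the multipliers and a general position of the homoclinic orbit. We shall instead construct horseshoes no open piece of which lies in a $C^1$ hypersurface. Whether an invariant set lies in a submanifold is governed by its strong stable and unstable connections, as C.~Bonatti and S.~Crovisier showed \cite{BC}. We obtain what we need by a counting argument in the spirit of Ruelle's entropy inequality.

Several other ingredients have known sources. We write return maps in Shilnikov's cross form, and solve for orbits near an anti-integrable limit in the sense of S.~Aubry and G.~Abramovici \cite{AA}. At high energy the chain becomes a system of hard particles, which for $N=3$ is a wedge billiard of H.~Lehtihet and B.~Miller \cite{LM}. General approximation theorems for such limits are due to V.~Rom-Kedar, D.~Turaev and their collaborators (see \cite{KR}). For three particles we use the B\"acklund transformation of the Toda chain \cite{PG,Gi}. Smooth normal forms related to (iv) were obtained for cone potentials by G.~Gorni and G.~Zampieri \cite{GZ}. The cut-off construction in (v) is a familiar one (see \cite{Fo}), and smooth integrability is known to be compatible with positive entropy \cite{BT}.

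\medskip
The proof is divided into six steps. Step 1 describes a structure, called a tower, which is stable under $C^1$ perturbation and produces a horseshoe of the required kind. Step 2 constructs towers for $N\ge4$ hard particles, by repeatedly splitting a heavy particle into a tightly bound pair. Step 3 transfers them to the Toda chain. The construction starts from a pair of unequal masses and so misses $N=3$. That case is treated in Step 4, where the large parameter comes from the logarithmic phase shift of a Toda collision. Step 5 proves (i)--(iii), and Step 6 proves (iv) and (v).

The substitution $q_n\to q_n-n\log|c|$, $p\to|c|^{1/2}p$ turns $H_c$ into $|c|H_{\pm1}+{\rm const}$, so we take $c=-1$ in Steps 2--4. The symbol $O_1(\epsilon)$ denotes a function which is $O(\epsilon)$ together with its first derivatives. Auxiliary letters are local to each step.

\step{1}

Let $1\le m\le N-2$ and $\theta=1/(2N)$, and let $|\cdot|$ be the maximum norm. For $z=(x,y)\in\RR^m\times\RR^m$ we call $z^j=(x^j,y^j)$ the $j$-th level of $z$. We write $z^{\le j}$ and $z^{>j}$ for the corresponding groups of levels.

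Let $f$ be a $C^1$ diffeomorphism between open subsets of $\RR^{2m}$. A \emph{tower of height $m$} for $f$ consists of a product of closed rectangles $B=B^1\times\dots\times B^m$, a finite alphabet $A=A_1\times\dots\times A_m$, numbers $1=\Gamma_0\le\Gamma_1\le\dots\le\Gamma_m$, and $C^1$ maps $\Psi_a:B\to\operatorname{int}B$, $a\in A$, such that
\begin{equation}\label{cross}
\Psi_a(x',y)=(x,y')\quad\Longrightarrow\quad f(x,y)=(x',y').
\end{equation}
The points $(x,y)$ occurring in \eqref{cross} form a compact connected set $D_a$. We require that the $D_a$ be pairwise disjoint, and that the following hold for $1\le j\le m$.
\begin{enumerate}
\item[(T1)] The $j$-th level of $\Psi_a$ has Lipschitz constant less than $\theta/\Gamma_{j-1}$, and $\operatorname{diam}B^j<1/\Gamma_{j-1}$.
\item[(T2)] $\#A_j>\Gamma_{j-1}^{4N}$.
\item[(T3)] If $a,b\in A$ differ precisely in their $j$-th entry, then the projections of $D_a$ and $D_b$ to the first $j$ levels are at distance greater than $1/\Gamma_j$. The same holds for $f(D_a)$ and $f(D_b)$.
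\item[(T4)] There is $0<\eta<\theta/2$ such that, for all $a$ and all $z,\tilde z\in D_a$, the differences $\delta=z-\tilde z$ and $\delta'=f(z)-f(\tilde z)$ satisfy
\[
|\delta'^{\,\le j}|\le\eta\,(\Gamma_j|\delta|+\Delta),\qquad |\delta^{\le j}|\le\eta\,(\Gamma_j|\delta'|+\Delta),
\]
where $\Delta=\max(|\delta|,|\delta'|)$.
\end{enumerate}
By (T1), $\Delta=\max(|\delta x'|,|\delta y|)$ is the distance between the two arguments of $\Psi_a$. The definition is symmetric under $f\leftrightarrow f^{-1}$, $x\leftrightarrow y$. We record two consequences of it.

\medskip\noindent\emph{Towers persist.} Differentiating \eqref{cross} shows that the block $\partial x'/\partial x$ of $Df$ is invertible on $D_a$. By the implicit function theorem, a map which is $C^1$ close to $f$ near $\bigcup D_a$ satisfies \eqref{cross} with maps $\Psi_a+O_1(\epsilon)$, where $\epsilon$ is small. For given arguments, this moves $z$ and $f(z)$ by $O(\epsilon)$, and changes $\delta$ and $\delta'$ by $O(\epsilon\Delta)$. So all the conditions are preserved, with a slightly larger $\eta$.

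\medskip\noindent\emph{Adding a level.} Suppose that a tower of height $m$ is given. Suppose also that for each large integer $L$ we have a diffeomorphism $\hat f$ in $\RR^{2m+2}$ and maps $\hat\Psi_{a,k}$, $L\le k\le2L$, from $B\times B^{m+1}$ to its interior, which satisfy \eqref{cross} with disjoint sets $D_{a,k}$, and for which
\begin{equation}\label{add}
\hat\Psi_{a,k}=(\Psi_a,0)+O_1(1/L),\qquad \operatorname{diam}B^{m+1}=O(1/L).
\end{equation}
Then for large $L$ these maps form a tower of height $m+1$, with $A_{m+1}=\{L,\dots,2L\}$. Indeed, the conditions with $j\le m$ persist as above, and (T1), (T2) hold for $j=m+1$ once $L$ is large. Fix such an $L$. The $D_{a,k}$ are disjoint compact sets on which $\hat f$ is bi-Lipschitz, so (T3) and (T4) hold for $j=m+1$ if $\Gamma_{m+1}$ is large enough.

\medskip
Now fix a tower. For $\mathbf a\in A^\ZZ$, the equations $(x_n,y_{n+1})=\Psi_{a_n}(x_{n+1},y_n)$ have a unique solution $(z_n)\in B^\ZZ$, by the contraction principle. If two sequences agree for $|n|\le l$, their points $z_0$ differ by $O(\theta^l)$. As the $D_a$ are disjoint, $\mathbf a\mapsto z_0$ is a homeomorphism onto a compact set $\Lambda$, and it conjugates the shift to $f|_\Lambda$. By (T1), $Df$ maps the cone $|\delta y|\le|\delta x|$ into the cone $|\delta y|\le\theta|\delta x|$ and expands it by at least $1/\theta$. The symmetric statement holds for $Df^{-1}$. Hence $\Lambda$ is hyperbolic. We claim that
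\begin{equation}\label{thick}
\text{\em if a $C^1$ function $G$ vanishes on $\Lambda$ near $z\in\Lambda$, then $dG(z)=0$.}
\end{equation}

Consider two sequences which differ only in the $j$-th entries of their letters, and for the first time at the index $s$. Let $\delta_n=(\delta x_n,\delta y_n)\neq0$ be the difference of the two orbits. If $|\delta y_n|>|\delta x_{n+1}|$ for some $n<s$, then (T1) gives $|\delta x_n|\le\theta|\delta y_n|$, and hence $|\delta y_{n-1}|\ge|\delta y_n|/\theta>|\delta x_n|$. Iterating this contradicts boundedness. Therefore
\begin{equation}\label{cone0}
|\delta_n|\le|\delta_{n+1}|,\qquad|\delta y_n|\le\theta|\delta_n|\qquad(n<s).
\end{equation}
For $n<s$ and $1\le i\le m$ it follows that
\begin{equation}\label{cone}
|\delta_{n+1}^{\le i}|\ge\theta|\delta_{n+1}|\quad\Longrightarrow\quad
|\delta_{n+1}|\le\Gamma_i|\delta_n|\ \text{ and }\ |\delta_n^{>i}|\le\theta|\delta_n| .
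\end{equation}
Here the first conclusion comes from (T4), and the second from the first together with (T1) and \eqref{cone0}. The second conclusion gives $|\delta_n^{\le i}|=|\delta_n|$, so \eqref{cone} can be iterated backwards. By (T3) and (T1), $|\delta_s^{\le j}|>1/\Gamma_j>|\delta_s^{>j}|$. Thus
\begin{equation}\label{back}
|\delta_n^{>j}|\le\theta|\delta_n|,\qquad|\delta_n|\ge\Gamma_j^{-(s-n)-1}\qquad(n<s).
\end{equation}

Let $C\subset\Lambda$ be a cylinder, given by prescribing $a_n$ for $-l\le n<l$. We show that \emph{$C$ contains two distinct points whose difference $\delta$ has all its coordinates other than $x^j$ bounded by $\theta|\delta|$.} Suppose not. Take a sequence of period $4l$ in $C$ and an integer $K\geq 1$. Alter arbitrarily the $j$-th entries of those letters $a_n$ for which $0\le n<4lK$ and $n \bmod 4l\in[l,3l)$. This gives $(\#A_j)^{2lK}$ orbits, each of which is in $C$ at all times divisible by $4l$.

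Take two of them, first differing at $s$, and let $n$ be the largest multiple of $4l$ below $s$. By \eqref{cone0}, \eqref{back} and our supposition, we must have $j\ge2$ and $|\delta_n^{\le j-1}|>\theta|\delta_n|$. Then \eqref{cone}, with $i=j-1$, gives
\[
|\delta_0|\ge\Gamma_{j-1}^{-n}|\delta_n|\ge\Gamma_{j-1}^{-4lK}\,\Gamma_j^{-3l}.
\]
Comparing volumes in $B$, we find $(\#A_j)^{2lK}\le{\rm const}\cdot\Gamma_{j-1}^{8mlK}$, with a constant independent of $K$. As $K\to\infty$ this contradicts (T2).

By symmetry the same statement holds with $y^j$ in place of $x^j$. To prove \eqref{thick}, choose the coordinate for which the partial derivative of $G$ at $z$ is largest in modulus, and call this modulus $\kappa$. Let $C$ shrink to $z$. A subsequence of the vectors $\delta/|\delta|$ converges to a vector in the kernel of $dG(z)$ whose chosen coordinate is $\pm1$ and whose other coordinates are at most $\theta$ in modulus. So $\kappa\le2m\theta\kappa$, and $\kappa=0$.

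\step{2}

Let $N\ge4$. Consider $n\ge3$ particles of masses $\mu_i$ which pass freely through one another, with energy
\begin{equation}\label{hard}
\mathcal H=\frac12\sum_{i=1}^n\mu_i\dot\xi_i^2+\max_i\xi_i-\min_i\xi_i
\end{equation}
and with center of mass fixed at the origin. The leftmost particle feels the force $+1$, the rightmost feels $-1$, and the others move freely. We call a particle \emph{extreme} when it is leftmost or rightmost.

An arc of a trajectory is \emph{regular} if three particles never coincide on it, and two coincide only with different velocities. On a regular arc each force passes from one particle to another at finitely many transversal crossings. Simultaneous crossings involve disjoint pairs and do not affect each other. So regularity is an open condition, and the crossing times depend smoothly on the initial data, as does the state at any other time.

A \emph{section} is a smooth embedding $\iota$ of a neighborhood of a box $B$ into $\{\mathcal H=1\}$, as a hypersurface transversal to the flow on which no two particles coincide. We extend it to energies $e$ near $1$ by the scaling $(\xi,\dot\xi)\mapsto(e\xi,\sqrt e\,\dot\xi)$, and write $\iota(z,e)$. We prove the following by induction on $m=1,\dots,N-2$.

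\medskip
{\em The system of $n=m+2$ particles with masses $1,\dots,1,N-m-1$ has a section and a Poincar\'e map $f$ with a tower of height $m$, such that:
\begin{enumerate}
\item[(a)] For $z\in\bigcup D_a$, the point $\iota(f(z))$ is the first return of $\iota(z)$ to $\iota(B)$. The arc between them is regular, and the last particle is extreme somewhere on it.
\item[(b)] For $z\in B$, the last particle is not extreme at $\iota(z)$. There is a last time $t^-(z)<0$ and a first time $t^+(z)>0$ at which it is extreme, and the trajectory is regular on $[t^-(z),t^+(z)]$.
\end{enumerate}}

\medskip
We shall use a pair of particles of masses $1$ and $M-1$. Let $r$ be the position of the second minus that of the first. Suppose that one member of the pair is extreme at one end, and that neither is extreme at the other end. Then $\ddot r=-g$ for $r>0$, where $g=1/(M-1)$ at the right end and $g=1$ at the left end. For $r<0$ we have $\ddot r=1$ and $\ddot r=1/(M-1)$, respectively. At either end, therefore, $r$ oscillates with period
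\begin{equation}\label{period}
2M(\dot r^2+2gr)^{1/2},
\end{equation}
this expression being evaluated at any time when $r\ge0$.

\medskip\noindent\emph{The case $m=1$.} Particles $2$ and $3$ form such a pair, with $M=N-1\ge3$. Let $R$ be the position of particle $1$ relative to their center of mass. While particle $1$ is outside the pair, $\ddot R=-\frac{N}{N-1}\operatorname{sgn}R$. For a large number $L$ put
\[
r=L^{-2}\varrho,\qquad\dot r=L^{-1}v,\qquad x=\Big(v^2+\frac{2\varrho}{M-1}\Big)^{1/2},\qquad y=(v^2+2\varrho)^{1/2}.
\]
Since $M\ne2$, the functions $x,y$ are coordinates on $\{\varrho>0,\ v>0\}$. Fix a small square $B$ in their range. Define two sections, each parametrized by $(x,y)\in B$:
\[
\mathcal S:\ \ \xi_1=\xi_3+L^{-2},\ \dot R<0;\qquad\qquad\mathcal S^*:\ \ \xi_1=\xi_2-L^{-2},\ \dot R>0.
\]
On both, the energy relation gives $|\dot R|=(2N/(N-1))^{1/2}+O_1(L^{-2})$.

Starting from either section, particle $1$ passes through the pair in a time $O_1(L^{-2})$, during which $(\varrho,v)$ changes by $O_1(1/L)$. It then makes an excursion. The time needed for $\dot R$ to reach its value at a given point of the other section is $T+O_1(L^{-2})$, where $T=(8(N-1)/N)^{1/2}$. If $(r,\dot r)$ has the right value at that time, then so does $R$, by conservation of energy. During the excursion the period of $r$ is $2Mx/L$ if the pair is on the right, and $2My/L$ if it is on the left.

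Match amplitudes and phases, allowing $k$ full periods on the right and $k'$ on the left, where $k,k'$ are integers of order $L$. We find that a trajectory runs from $(x,y)\in\mathcal S$ through $(x^*,y^*)\in\mathcal S^*$ to $(x',y')\in\mathcal S$ provided four equations of the form
\begin{align*}
x^*&=x+O_1(1/L),&T&=2M(k/L)\,x+O_1(1/L),\\
y'&=y^*+O_1(1/L),&T&=2M(k'/L)\,y^*+O_1(1/L)
\end{align*}
hold. The error terms are smooth functions of the three points.

Choose $k'$, and two consecutive values of $k$, so that $\frac{TL}{2M}(1/k,1/k')$ is within $O(1/L)$ of the center of $B$. Given $(x',y)\in B$, the contraction principle gives a solution, and $(x,y')$ equals the center of $B$ up to $O_1(1/L)$. This defines two maps $\Psi_a$. Their sets $D_a$ are disjoint, since $k$ can be read off from the trajectory. So for large $L$, and then large $\Gamma_1$, we have a tower of height $1$.

The arcs are regular, since the zeros of $r$ are simple and $r>0$ whenever particle $1$ meets the pair. They meet $\mathcal S$ only at their ends, and (a) follows. On $\mathcal S$ we have $\xi_2<\xi_3<\xi_1$. Particle $3$ was last extreme at the preceding zero of $r$, and is next extreme when particle $1$ crosses it. This gives (b).

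\medskip\noindent\emph{From $m$ to $m+1$.} Let $n=m+2$ and $M=N-m-1\ge2$, and fix the tower of height $m$. Replace the last particle by two, of masses $1$ and $M-1$, at the positions
\[
\xi_n-\frac{M-1}{M}\,r,\qquad\xi_n+\frac1M\,r .
\]
We call $\xi_1,\dots,\xi_n$ and their velocities the old variables. Let $L$ be a new large integer and put $\epsilon=L^{-2}$. We look for trajectories on which $r=O(\epsilon)$, and on which the pair arrives at and leaves each end almost exactly at a maximum of $r$.

The new section has coordinates $(z,X,Y)\in B\times I\times I$, where the compact interval $I\subset(0,\infty)$ is chosen below. The point $(r,\dot r)$ is the value and slope at $t=0$ of the affine function equal to $\epsilon Y$ at $t^-(z)$ and to $\epsilon X$ at $t^+(z)$. The old variables are at $\iota(z,e)$, with $e=1-\frac{M-1}{2M}\dot r^2$. This is a section for small $\epsilon$, because near it the old variables obey the old equations.

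Fix $a\in A$. On the old arc from $z\in D_a$, of duration $\tau$, the last particle is extreme on intervals $[s_i,t_i]$, $1\le i\le l$. Their number, and the values $g_i$ of $g$ on them, are constant on the connected set $D_a$.

Given numbers $X_i,Y_i$, modify the old motion as follows. At the switch $s_i$, transfer the force when the other particle concerned is at $\xi_n+\beta_i\epsilon X_i$, instead of at $\xi_n$. At the switch $t_i$, transfer it when the other particle is at $\xi_n+\beta_i\epsilon Y_i$. Here $\beta_i=1/M$ at the right end and $\beta_i=-(M-1)/M$ at the left end. This is how the old variables move in the new system if $r(s_i)=\epsilon X_i>0$ and $r(t_i)=\epsilon Y_i>0$, since only the crossing with the outer member of the pair changes the forces. By transversality, the modified motion from $\iota(z,e)$ returns to some point $\iota(z',e')$, and $z'$ and the times $s_i,t_i,\tau$ are smooth functions of $z,e,\epsilon X_i,\epsilon Y_i$. We write
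\begin{equation}\label{e1}
z'=\tilde f\big(z,e,(\epsilon X_i),(\epsilon Y_i)\big),\qquad\text{where }\tilde f(z,1,0,0)=f(z).
\end{equation}

Outside the intervals $[s_i,t_i]$ the function $r$ is affine. On an arc from $(z,X,Y)$ to $(z',X',Y')$ its successive slopes are $\epsilon V_0,\dots,\epsilon V_l$, where
\[
V_0=\frac{X-Y}{t^+(z)-t^-(z)},\qquad V_i=\frac{X_{i+1}-Y_i}{s_{i+1}-t_i}\quad(0<i<l),\qquad V_l=\frac{X'-Y'}{t^+(z')-t^-(z')}.
\]
The first and last affine pieces give the conditions
\begin{equation}\label{e2}
X_1=X+V_0\big(s_1-t^+(z)\big),\qquad Y_l=Y'+V_l\big(t_l-\tau-t^-(z')\big).
\end{equation}
Let $k\in\{L,\dots,2L\}$ and $\rho=k/L$. By \eqref{period}, the pieces on the two sides of $[s_i,t_i]$ are joined by $k$ oscillations if
\begin{equation}\label{e3}
\begin{gathered}
2g_iX_i+\epsilon V_{i-1}^2=2g_iY_i+\epsilon V_i^2,\\
t_i-s_i=2M\rho\,(2g_iX_i+\epsilon V_{i-1}^2)^{1/2}+\epsilon\,(V_{i-1}-V_i)/g_i .
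\end{gathered}
\end{equation}

Regard \eqref{e1}--\eqref{e3} as equations for $(x,y')$, $(X_i,Y_i)$ and $(X,Y')$, with parameters $(x',y)\in B$, $(X',Y)\in I^2$, $\rho\in[1,2]$ and $\epsilon$. They are smooth at $\epsilon=0$. There $s_1=t^+(z)$ and $t_l=\tau+t^-(f(z))$, and the solution is
\[
(x,y')=\Psi_a(x',y),\qquad X_i=Y_i=\frac{(t_i-s_i)^2}{8M^2\rho^2g_i},\qquad X=X_1,\qquad Y'=Y_l .
\]
These values of $X_i$ do not depend on $X',Y$. Choose $I$ to contain all of them, for all $a$, in its interior. With the unknowns in the order listed, the Jacobian is block triangular with invertible diagonal blocks; for the first block this is the invertibility of $\partial x'/\partial x$. The implicit function theorem, on the compact set of parameters, gives a smooth solution for small $\epsilon$ which differs from the above by $O_1(\epsilon)$.

We check that this solution describes a regular arc of the new system. Along it $r=O(\epsilon)$ and $\dot r=O(1/L)$, and the old variables are within $O(\epsilon)$ of a regular old arc. Moreover $r\ge{\rm const}\cdot\epsilon>0$ outside the intervals $[s_i,t_i]$, and within any time $O(\epsilon)$ of their endpoints. These are the only times at which another particle can meet the pair. It therefore crosses the two members separately and transversally, and the forces are transferred exactly as prescribed. The zeros of $r$ are simple. Finally, conservation of energy gives $e'=1-\frac{M-1}{2M}\dot r(\tau)^2$, so the arc ends on the new section. This is its first return, by (a) for the old arc and transversality of the old section.

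Now take $x^{m+1}=X/L$ and $y^{m+1}=Y/L$ as the new coordinates, so that $B^{m+1}=(I/L)^2$. The new outputs are divided by $L$. Derivatives with respect to the new inputs, which were $O(L^{-2})$, are multiplied by $L$. Hence \eqref{add} holds. The sets $D_{a,k}$ are disjoint for different $a$ because the $D_a$ are, and for different $k$ because $r$ has $2kl$ zeros before the return. By Step 1 we have a tower of height $m+1$.

The new last particle is extreme during part of every oscillation, which gives (a). For (b), start from any point of the new section and follow it in either direction of time. The function $r$ stays positive and of order $\epsilon$ until the pair reaches an end, at the time $t^\pm(z)+O(\epsilon)$. Within a further time $O(1/L)$ the new last particle is extreme, and the arc is regular for the same reasons as before. This completes the induction.

\step{3}

For $m=N-2$, Step 2 gives a tower for $N$ particles of unit mass. If these are relabelled at each time in increasing order, they become hard points which collide elastically, with the force $+1$ on the first and $-1$ on the last. The order of the particles is constant on the section. So $f$ is also a Poincar\'e map of this hard-point flow; we shall no longer need it to be a first return map.

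In the Toda chain, put $q_n=\xi_n/\epsilon+(n-\frac{N+1}2)\log\epsilon$ and use $\sqrt\epsilon\,t$ as the time. Then $H_{-1}=\mathcal H_\epsilon/\epsilon+(N-1)\log\epsilon$, where
\[
\mathcal H_\epsilon=\frac12\sum_{n=1}^N\dot\xi_n^2+\sum_{n=1}^{N-1}e^{(\xi_n-\xi_{n+1})/\epsilon}+\xi_N-\xi_1 .
\]
The surface $\mathcal H_\epsilon=1$ is $\Sigma_E$ with $E=1/\epsilon+(N-1)\log\epsilon$, and every large $E$ arises from a small $\epsilon$.

We claim that \emph{near a regular arc with no collision at either endpoint, the flow of $\mathcal H_\epsilon$ converges to the hard-point flow as $\epsilon\to0$, in $C^1$ with respect to the initial point and the final time.} This is a statement of the type proved in \cite{KR}. We give a direct proof, which allows simultaneous collisions of disjoint pairs.

Away from collisions the vector fields converge with all derivatives. So it suffices to treat a short time interval containing one collision time. First discard the exponentials of the pairs which do not collide. The system then separates into uniformly accelerated motions and, for the gap $d$ of each colliding pair, an equation
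\[
\ddot d=\frac2\epsilon\,e^{-d/\epsilon}-\gamma,\qquad\gamma\in\{0,1\}.
\]
The substitution
\[
d=2\epsilon\log\Big(\frac2u\cosh\frac\sigma{2\epsilon}\Big),\qquad\dot d=u\tanh\frac\sigma{2\epsilon}
\]
has Jacobian $1$, and gives $u^2=\dot d^{\,2}+4e^{-d/\epsilon}$ and $\dot\sigma=u-2\epsilon\gamma/u$. The quantity $J=u^2/2+\gamma d$ is conserved. For small $|\sigma|$, and $u$ near the positive speed of the collision, solve this relation for $u=u_\epsilon(\sigma,J)$. Since $2\epsilon\log(2\cosh(\sigma/2\epsilon))\to|\sigma|$ uniformly, $u_\epsilon$ converges uniformly to $(2J-2\gamma|\sigma|)^{1/2}$, together with its derivative in $J$. Hence
\[
\phi=\int_0^\sigma\frac{d\sigma'}{u_\epsilon(\sigma',J)-2\epsilon\gamma/u_\epsilon(\sigma',J)}
\]
converges in $C^1$ as a function of $(\sigma,J)$. In the coordinates $(\phi,J)$ the equation is $\dot\phi=1$, $\dot J=0$.

The first two derivatives of this change of coordinates, and of its inverse, are bounded by powers of $1/\epsilon$. The discarded terms are exponentially small in $1/\epsilon$ with their derivatives, so they remain $C^1$ small in the new coordinates. At the two ends of the interval, where $d$ is bounded below, we have
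\[
\sigma=\operatorname{sgn}(\dot d)\Big(d+2\epsilon\log\frac{u+|\dot d|}2\Big).
\]
There $(\phi,J)$ converges in $C^1$ to the signed time since the hard collision and the function $\dot d^{\,2}/2+\gamma d$. This proves the claim.

Intersect the hypersurface $\{\iota(z,e)\}$ with $\{\mathcal H_\epsilon=1\}$, and keep $z$ as coordinate. By the claim, transversality and compactness, the Toda flow has a Poincar\'e map which converges to $f$ in $C^1$ near $\bigcup D_a$. Since towers persist, we have proved the following for $N\ge4$:
\begin{equation}\label{goal}
\begin{gathered}
\text{\em for all large $E$, the flow on $\Sigma_E$ has}\\
\text{\em a Poincar\'e map with a tower of height $N-2$.}
\end{gathered}
\end{equation}

\step{4}

We now prove \eqref{goal} for $N=3$. Write
\[
E=V^2/3,\qquad \ell=(\log V)^2,\qquad \mu=\frac{\log V}{V},\qquad K(r,v)=v^2+e^{-r}+\frac r2 .
\]
We consider motions in which a fast particle passes back and forth through a pair of bounded internal energy $K$. A passage will change $K$ by an amount of order $\mu$, and passages are separated by times of order $V$. The product $\mu V=\log V$ is our large parameter.

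To describe a passage, we use variables $(R,w,r,v)$, with $w$ large and $(r,v)$ in a fixed bounded set. Put $\lambda=2w/3$ and
\begin{gather*}
G_\pm=w\pm v+e^{\pm R-r/2},\qquad J=w^2-v^2-e^{-r},\\
\alpha_1=\frac J{G_-},\qquad\beta_1=e^{-R-r/2}\frac{G_+}{G_-},\qquad\alpha_2=e^{R-r/2}\frac{G_-}{G_+},\qquad\beta_2=\frac J{G_+}.
\end{gather*}
Then
\begin{equation}\label{ids}
\alpha_1+\beta_1=w+v,\quad\alpha_2+\beta_2=w-v,\quad\alpha_2\beta_1=e^{-r},\quad\frac{\alpha_1}{\beta_1\beta_2}=e^{R+r/2}.
\end{equation}
Define a point of $\mathcal M$ by
\begin{equation}\label{chart}
e^{q_i-q_{i+1}}=\alpha_i\beta_i\quad(i=1,2),\qquad p=(\lambda-\alpha_1,\ \lambda-\alpha_2-\beta_1,\ \lambda-\beta_2).
\end{equation}
This is the B\"acklund transformation mentioned in the introduction. To see that it is canonical, put $Q_i=q_i-\log\alpha_i$, so that $\beta_i=e^{Q_i-q_{i+1}}$. By \eqref{ids}, $r=Q_2-Q_1$ and $R=\sum q_n-\frac32(Q_1+Q_2)$. Comparing the coefficients of $dq_n$ and $dQ_i$, we get
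\[
\sum p_n\,dq_n=\lambda\,dR+v\,dr+d(\beta_1+\beta_2-\alpha_1-\alpha_2).
\]
Using \eqref{ids} again, and $q_3-q_1=r-\log(\alpha_1\beta_2)$, we obtain
\begin{equation}\label{h3}
h=\frac{w^2}3+v^2+e^{-r}+r+\log\frac{G_+G_-}{J^2}.
\end{equation}

Let $h=E$ and $|R|\le\ell$, and for the moment take derivatives with respect to $(r,v)$. From \eqref{h3}, both $w$ and $\dot R$ equal $V+O_1(\ell/V)$, and
\[
\dot r=2v+O_1(1/V),\qquad\dot v=e^{-r}-\frac12-\frac\chi2+O_1(1/V),
\]
where
\[
\chi=1-\frac{e^{R-r/2}}{G_+}-\frac{e^{-R-r/2}}{G_-}=\mathbf 1_{\{|R|<\log V\}}+O_1\big(e^{-\left||R|-\log V\right|}\big).
\]
Use $R$ as the independent variable. As it runs from $-\ell$ to $\ell$, the point $(r,v)$ differs from its initial value by $O_1(\ell/V)$, by Gronwall's inequality. Also $dK/dR=-v\chi/V+O_1(V^{-2})$. Integrating, we find that the passage changes $K$ by
\begin{equation}\label{kick}
-2\mu v+O_1(1/V).
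\end{equation}

By \eqref{chart}, at $R=\ell$ we have
\[
\Big(q_2-q_1,\frac{p_2-p_1}2\Big)=(r,v)+O_1(1/V),\qquad p_3=\frac23V+O_1(1),
\]
and $q_3-q_2=\ell-3\log V+O_1(1)$. At $R=-\ell$ we have the mirror image of these relations under the symmetry $\mathcal R:(q_n,p_n)\mapsto(-q_{4-n},-p_{4-n})$ of the flow. So \eqref{kick} remains true if, at both ends of the passage, $(r,v)$ denotes the actual gap and half the relative velocity of the close pair. We use this meaning from now on.

After the passage, with $Z=q_3-(q_1+q_2)/2$ conjugate to $p_3$, we have
\[
h=\frac34p_3^2+Z+K(r,v)+e^{r/2-Z}.
\]
Without the last term, $\dot p_3=-1$ and $K$ is conserved, and the angle $\phi\in\RR/\ZZ$ of the oscillator $K$ satisfies $\dot\phi=\nu(K)$, where $1/\nu$ is the period. The derivative of this flow grows at most linearly in time. For $Z\ge\ell/2$, the last term and its derivatives are smaller than any power of $1/V$. By variation of constants, the same is true of its effect in $C^1$ over times $O(V)$.

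The period tends to infinity with $K$, so we may fix $K_0$ with $\nu'(K_0)\ne0$. Near a point with $K=K_0$ and $v=0$, the functions $K,v$ are coordinates. On $\{h=E,\ R=-\ell\}$ put
\[
y=(K-K_0)/\mu,\qquad x=y-2v,
\]
and let $\mathcal S$ be the section on which $(x,y)$ lies in a small fixed square $B$ centered at $0$. The map $(x,y)\mapsto(r,v)$ has bounded derivatives. So by \eqref{kick}, the value of $K$ after the passage is $K_0+\mu\big(x+O_1(1/\log V)\big)$.

Let $(x^*,y^*)$ be a point of $\mathcal R\mathcal S$, in the coordinates carried over by $\mathcal R$. The time needed for $p_3$ to reach its value at that point is $\frac43V+O_1(1)$. If $K$ and $\phi$ have the right values at that time, then so does $Z$, by conservation of energy. Thus the trajectory runs from $(x,y)$ to $(x^*,y^*)$ provided that, for an integer $k$, two equations of the form
\[
y^*=x+O_1(1/\log V),\qquad k=\frac43V\nu(K_0)+\frac43\nu'(K_0)\,x\log V+O_1(1)
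\]
hold. Let $k$ be either $k_0=\lfloor\frac43V\nu(K_0)\rfloor$ or $k_0+1$. The equations then take the form $(x,y^*)=O_1(1/\log V)$, with a right-hand side depending on both points. By symmetry, the trajectory continues to $(x',y')\in\mathcal S$, with the integer $k_0$, if equations of the form $(x^*,y')=O_1(1/\log V)$ hold.

Given $(x',y)\in B$, we solve these four equations by the contraction principle, and obtain two maps $\Psi_a=O_1(1/\log V)$. The arcs meet $\mathcal S$ only at their ends, and the two values of $k$ give different numbers of oscillations. So the sets $D_a$ are disjoint, and for large $V$ we have a tower of height $1$. This proves \eqref{goal} for $N=3$.

\step{5}

Let $c<0$ and let $E$ be large. Let $\Lambda_E$ be the union of the trajectories through the set $\Lambda$ given by \eqref{goal} and Step 1. It is compact and hyperbolic, and its periodic points are dense. By transversality and compactness, the flow on $\Lambda_E$ is a finite-to-one factor of a suspension of the full shift on $A$. Finite-to-one factor maps of compact systems preserve topological entropy \cite[Theorem 17]{Bo}, so the entropy of $\Lambda_E$ is positive.

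Property \eqref{thick} passes from $\Lambda$ to $\Lambda_E\subset\Sigma_E$, since $\Lambda_E$ is a union of trajectories. Applying it repeatedly, we see that a smooth function vanishing on an open piece of $\Lambda_E$ has all its derivatives equal to zero there. Therefore
\begin{equation}\label{key}
\begin{gathered}
\text{\em if $O\subset\Sigma_E$ is open and connected and meets $\Lambda_E$, then an analytic}\\
\text{\em function on $O$ which vanishes on $O\cap\Lambda_E$ vanishes identically.}
\end{gathered}
\end{equation}

Let $z\in\Lambda_E$ have period $T$. Then $\zeta=(Q,0,z)$ is a periodic point of $U_t$ for every $Q$. Suppose that $G$ is $C^1$ near $\zeta$ and that
\begin{equation}\label{inv}
\{G,H_c\}=0,\qquad G\circ U_T=G\qquad\text{near }\zeta .
\end{equation}
The covector $dG(\zeta)$ annihilates the direction of the flow and is fixed by $DU_T(\zeta)$. By hyperbolicity it vanishes on $T_z\Sigma_E$. Since $DU_T\,\partial_P=\partial_P+(T/N)\partial_Q$, it also annihilates $\partial_Q$. Hence
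\begin{equation}\label{dep}
dG\wedge dh\wedge dP=0\quad\text{at }\zeta .
\end{equation}
As periodic points are dense, this proves the last assertion of (i). In the same way, an invariant analytic function on $\Sigma_E$ has zero differential on $\Lambda_E$. By \eqref{key}, applied to its partial derivatives in a chart, it is constant. This proves (i).

\medskip
Next let $F$ satisfy $\{F,H_c\}=0$, where $F$ is, locally on $\RR^{2N}$, a quotient of complex-valued real-analytic functions. By analytic continuation $F\circ U_t=F$ for all $t$. We show that
\begin{equation}\label{dep2}
dF\wedge dH_c\wedge dP\equiv0 .
\end{equation}

Cover the sets $\Lambda_E$ by countably many boxes, in analytic coordinates of the form $(Q,P,h,s)$ with $s\in\RR^{2N-3}$, on each of which $F$ is a quotient. One of these boxes, $O$, meets $\Lambda_E$ for uncountably many $E$. Let $Y$ be the set of all periodic points $\zeta$ as above which lie in $O$. By \eqref{key}, an analytic function on $O$ which vanishes on $Y$ vanishes on uncountably many slices $O\cap\{P=0,\ h=E\}$. Hence it vanishes on $O_0=O\cap\{P=0\}$.

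Let $\mathcal C$ be the class of quotients $G=u/g$ of analytic functions on $O$, with $g\not\equiv0$ on $O_0$, which satisfy \eqref{inv} at every $\zeta\in Y$. For a suitable integer $j\ge0$, the function $G_0=P^jF$ belongs to $\mathcal C$.

If $G\in\mathcal C$, then by \eqref{dep} the analytic form $g\,(g\,du-u\,dg)\wedge dh\wedge dP$ vanishes on $Y$, and therefore on $O_0$. So the restriction of $G$ to $O_0$ is independent of $Q$ and $s$. It is a quotient $\varphi(h)$ of analytic functions of $h$, obtained by freezing $Q$ and $s$. The numerator of $G-\varphi(h)$ is then divisible by $P$, and $(G-\varphi(h))/P$ again belongs to $\mathcal C$. By induction, for every $k$,
\[
G_0=\sum_{i<k}\varphi_i(h)P^i+P^kG_k,\qquad G_k\in\mathcal C .
\]
Thus $dG_0\wedge dh\wedge dP=P^k\,dG_k\wedge dh\wedge dP$. The denominator of $G_k$ is not divisible by $P$, so the numerator of the left-hand side is divisible by every power of $P$, and vanishes. This gives \eqref{dep2} on $O$, and hence everywhere.

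If $F$ is analytic, \eqref{dep2} shows that it is constant on each of the connected sets $\RR\times\{P\}\times\Sigma_E$ with $E>\min h$. By continuity the same holds for $E=\min h$. This proves (ii).

\medskip
Part (iii) for $c<0$ follows from \eqref{dep2} by restriction to $\RR^{2N}$. For $c>0$, consider the map $\Phi:(q_n,p_n)\mapsto(q_n+i\pi n,\ ip_n)$ of $\CC^{2N}$. It multiplies the symplectic form by $i$, and $H_c\circ\Phi=-H_{-c}+{\rm const}$, $P\circ\Phi=iP$. If $F$ is a meromorphic integral of $H_c$, then $F\circ\Phi$ is one of $H_{-c}$, and (iii) follows.

\step{6}

Let $c>0$. We construct the inverse of $W^\#$. Put $\mathcal G(q)=-\nabla\sum e^{q_n-q_{n+1}}$, and let $q^\#(t)$ be the position vector of $U_t^\#(\alpha,\beta)$. For $(\alpha,\beta)$ in a small complex neighborhood of any point of $\mathcal X$, all the functions $\exp(q_n^\#(t)-q_{n+1}^\#(t))$ are uniformly $O(e^{-\gamma t})$ as $t\to+\infty$, for some $\gamma>0$. So for large $T$ the right-hand side of
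\begin{equation}\label{volt}
u(t)=\int_t^\infty(s-t)\,\mathcal G\big(q^\#(s)+u(s)\big)\,ds
\end{equation}
is a contraction of the unit ball of bounded continuous functions on $[T,\infty)$. The fixed point is holomorphic in $(\alpha,\beta)$ and real for real data, and $q=q^\#+u$ solves the equations of motion. Thus
\[
\Omega(\alpha,\beta)=U_{-T}\big(q(T),\dot q(T)\big)
\]
does not depend on $T$ and defines a real-analytic map $\mathcal X\to\RR^{2N}$, with $W^\#\circ\Omega={\rm id}$. By \eqref{scat}, every solution satisfies \eqref{volt} for large $t$, with $(\alpha,\beta)$ given by $W^\#$. Uniqueness of the fixed point then gives $\Omega\circ W^\#={\rm id}$.

By Cauchy's estimates, $U_t\circ\Omega-U_t^\#$ decays exponentially together with its derivatives, while $DU_t^\#$ grows linearly. So, for the symplectic form $\omega$,
\[
\Omega^*\omega=\lim_{t\to\infty}(U_t\circ\Omega)^*\omega=\omega .
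\]
In particular $D\Omega$ is invertible, and $W^\#=\Omega^{-1}$ is a real-analytic symplectic diffeomorphism onto $\mathcal X$.

This map carries $H_c$ to $H^\#_c$ and $P$ to $\sum\beta_n$. The functions $H_c^\#,\ \sum\beta_n,\ \beta_2,\dots,\beta_{N-1}$ commute, and they are independent everywhere because $c\neq0$. The first momentum of $U^\#_{\beta_1/c}(\alpha,\beta)$ is zero, and its other $2N-1$ coordinates are everywhere independent polynomial integrals of $H_c^\#$. Composing these functions with $W^\#$ proves (iv).

\medskip
Finally let $c<0$, and let $u_t$ be the flow of $h$ on $\mathcal M$. On $\{P\ne0\}$ define
\[
w(Q,P,z)=u_{-NQ/P}(z),
\]
the internal state at the time when the center of mass passes the origin. It is conserved. The map $(H_c,w)$ is a submersion onto $\mathcal O=\{(\mathcal E,w):h(w)<\mathcal E\}$. Use linear canonical coordinates $w=(w_2,\dots,w_N)\in(\RR^2)^{N-1}$ on $\mathcal M$. The Poisson brackets of the components of $w$ are conserved, so they may be evaluated at $Q=0$. There $w=z$ and $\partial w/\partial P=0$, so these brackets are the canonical ones.

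Choose a maximal disjoint family of sets
\[
O_k=\{|\mathcal E-\mathcal E_k|<\delta_k,\ \ s_{k,j}<\delta_k^2\ \ (2\le j\le N)\},\qquad s_{k,j}=\|w_j-w_{k,j}\|_2^2,
\]
with closures in $\mathcal O$. The family is countable, and its union is dense in $\mathcal O$. On $O_k$ put
\[
\varphi_{k,j}=s_{k,j}\,\exp\Big(-\frac1{\delta_k^2-(\mathcal E-\mathcal E_k)^2}-\sum_{i=2}^N\frac1{\delta_k^2-s_{k,i}}\Big).
\]
Pull these functions back by $(H_c,w)$ and extend them by zero. They are smooth on $\RR^{2N}$, because $P^2=2N(\mathcal E-h(w))$ is bounded away from zero on each $O_k$. If the numbers $\epsilon_k>0$ decrease fast enough, the series
\[
F_j=\sum_k\epsilon_k\varphi_{k,j},\qquad2\le j\le N,
\]
converge with all derivatives on compact sets.

Over $O_k$, the functions $H_c,F_2,\dots,F_N$ are analytic functions of the commuting variables $\mathcal E,s_{k,2},\dots,s_{k,N}$. Their Jacobian with respect to these variables is not identically zero, as one sees at $s_{k,2}=\dots=s_{k,N}=0$. Hence they commute and are independent on a dense open subset of $\RR^{2N}$, and by continuity they commute everywhere. This proves (v), and completes the proof of the Theorem. \qed

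\medskip\noindent{\bf Remark:} The energy threshold in (i) depends on $N$ and $c$, and we have not estimated it. We prove nothing about an individual surface of low energy, so the Theorem is compatible with the nearly periodic motion seen in \cite{DLSTT}. The integrals in (v) depend on the position of the center of mass. We do not know whether translation invariant $C^\infty$ integrals with the same properties exist. By (i), they could not be independent on $\Lambda_E$.

\end{document}
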